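\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\ee{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\PP{\mathscr{P}}
\def\EE{\mathscr{E}}
\def\GG{\mathscr{G}}
\def\NN{\mathscr{N}}
\newcommand{\pa}[1]{\overleftarrow{#1}}

\begin{document}

\title[Search in the continuous random energy model]{The maximal energy reachable by search in the continuous random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efficient search in the continuous random energy model is known to stop at an explicit energy threshold. Legrand and Maillard computed the performance of beam search in three regimes around this threshold, and left open whether another algorithm with the same number of queries can do better. We prove that beam search is asymptotically optimal for every budget that is superlinear and subexponential in the depth of the tree. For exponential budgets, we show that the best reachable energy is given by a Parisi-type formula in which the monotonicity constraint is replaced by a penalty, and that a randomly biased walk attains it. The proofs rest on bounding how far a suitable potential can fall along the explored branches.
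\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $\T$ be the binary tree of depth $n$, with root $\varnothing$. For $x\in\T$, we write $|x|$ for its generation, $\pa{x}$ for its parent, and $x_i$ for its ancestor in generation $i$. The vertices with $|x|=n$ are the leaves. Attach independent standard Gaussian labels $\xi(x)$ to the vertices $x\ne\varnothing$. Fix a Borel function $\sigma$ on $[0,1]$ such that
\begin{equation}
0<\sigma_-\le\sigma(t)\le\sigma_+<\infty,\qquad t\in[0,1],
\label{hyp}
\end{equation}
and define the energy of a vertex by
\begin{equation}
X(x):=\sum_{i=1}^{|x|}\sigma_i\,\xi(x_i),\qquad
\sigma_i:=\Big(n\int_{(i-1)/n}^{i/n}\sigma(t)^2\d t\Big)^{1/2}.
\label{X}
\end{equation}
This is the continuous random energy model (CREM) of Derrida and Spohn~\cite{DS} and Bovier and Kurkova~\cite{BK}.

The problem is to find a leaf of high energy while looking at few vertices. An {\it algorithm} is a sequence of vertices $v_1,v_2,\dots$, called queries, in which $v_k$ is a measurable function of $X(v_1),\dots,X(v_{k-1})$ and of a random seed independent of the labels. It may depend on $n$ and $\sigma$, and it may backtrack or jump anywhere in the tree. Its result after $Q$ queries is
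$$
M_Q:=\max\{X(v_k):\ k\le Q,\ |v_k|=n\},
$$
with $M_Q:=-\infty$ if no leaf has been queried.

Search on randomly labelled trees goes back to Karp and Pearl~\cite{KP}. Greedy and Metropolis algorithms are studied by Aldous~\cite{A92,A98} and by Maillard and Zeitouni~\cite{MZ}. For i.i.d.\ Bernoulli labels read one at a time, Pemantle~\cite{Pem} bounds the cost of a nearly optimal path from below in terms of the survival probability of a killed branching random walk. That probability is evaluated by Gantert, Hu and Shi~\cite{GHS}. It also governs the Brunet--Derrida correction~\cite{BD} to the speed of branching random walks with selection, as shown by B\'erard and Gou\'er\'e~\cite{BG}. The related problem of sampling is considered in \cite{HM}. For algorithmic thresholds in mean-field spin glasses, of which the CREM is a simplified model, we refer to \cite{AMS} and \cite{HuS}.

Set
$$
\beta:=(2\log2)^{1/2},\qquad \gamma_*:=\beta\int_0^1\sigma(t)\d t .
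$$
For continuous $\sigma$ and any $\varepsilon>0$, Addario-Berry and Maillard~\cite{ABM} prove that the energy $(\gamma_*-\varepsilon)n$ can be reached with $O(n)$ queries, whereas $(\gamma_*+\varepsilon)n$ requires exponentially many.

The window around this threshold is studied by Legrand and Maillard~\cite{LM} for one algorithm. {\it Beam search} of width $N$ goes down the tree and keeps, in each generation, the $N$ highest children of the vertices kept in the previous one. It makes at most $2nN$ queries. Let $B_N$ be the energy of its best leaf. Let $\Psi(q)$ be the largest eigenvalue of $\varphi\mapsto\frac12\varphi''(u)-qu\varphi(u)$ on $[0,1]$ with Dirichlet boundary conditions (see Mallein~\cite{Mal}), and put
\begin{equation}
m_n(L):=\beta n\int_0^1\sigma(t)\Big[1+\frac1{L^2}\,\Psi\Big(-\frac{L^3\sigma'(t)}{\beta^2n\,\sigma(t)}\Big)\Big]\d t .
\label{m}
\end{equation}
In our normalisation, \cite[Theorem 1.7]{LM} says that if $\sigma$ is of class $C^2$, if $N=N(n)\to\infty$ and if $L:=\log N=o(n)$, then
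\begin{equation}
\frac{B_N-m_n(L)}{L+n/L^2}\longrightarrow0\qquad\hbox{in probability}
\label{LM}
\end{equation}
in each of the regimes $L\ll n^{1/3}$, $L\sim\alpha n^{1/3}$ and $L\gg n^{1/3}$. In the last one, $\sigma$ is assumed to change monotonicity finitely many times. In the two outer regimes, Lemma~\ref{l:Psi} gives
\begin{equation}
m_n(L)=
\begin{cases}
\gamma_*n\,\big(1-\frac{\pi^2}{2L^2}\big)+o(n/L^2), & L\ll n^{1/3},\\[4pt]
\gamma_*n+\frac L\beta\int_0^1\sigma'(t)^+\d t+o(L), & L\gg n^{1/3}.
\end{cases}
\label{m-regimes}
\end{equation}

Legrand and Maillard state the efficiency of general algorithms as an open problem, and propose beam search as a candidate for an asymptotically optimal one (\cite[Section 2.1]{LM}). Our main result confirms this in all three regimes.

\begin{theorem}
\label{t:main}
Assume \eqref{hyp}, with $\sigma$ of class $C^2$. Let $N=N(n)\to\infty$ be integers such that $L:=\log N=o(n)$. For any $\varepsilon>0$,
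$$
\lim_{n\to\infty}\ \sup\ \P\Big\{M_{2nN}\ge m_n(L)+\varepsilon\Big(L+\frac n{L^2}\Big)\Big\}=0,
$$
where the supremum is over all algorithms.
\end{theorem}

The width $N$ may grow arbitrarily slowly. For example, let $\varepsilon_n\to0$ with $\varepsilon_n\gg n^{-2/3}$. By Theorem~\ref{t:main} and \eqref{LM}, the number of queries that is necessary and sufficient to reach $(1-\varepsilon_n)\gamma_*n$ is
$$
n\,\exp\Big((1+o(1))\,\frac{\pi}{(2\varepsilon_n)^{1/2}}\Big),
$$
whatever the profile $\sigma$.

Our second result covers the larger budgets, up to exhaustive search, and needs no smoothness. To a sequence of {\it temperatures} $\tau=(\tau_1,\dots,\tau_n)\in(0,\infty)^n$, we associate the {\bf potential}
\begin{equation}
V(x):=\sum_{i=1}^{|x|}\Big(\log2+\frac{b_i^2}2-b_i\,\xi(x_i)\Big),\qquad b_i:=\frac{\sigma_i}{\tau_i}.
\label{V}
\end{equation}
The corresponding {\it biased walk}, in the sense of Lyons and Pemantle~\cite{LyPe}, is the nearest-neighbour walk on $\T$, started at $\varnothing$, with conductance $\ee^{-V(x)}$ on the edge $\{\pa x,x\}$. It is an algorithm that makes at most two queries per step, namely the children of its position. It only has to remember this position and its best leaf. For $L\ge0$, let
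\begin{equation}
\PP_n(L):=\min_\tau\Big\{F(\tau)+L\sum_{i=1}^{n-1}(\tau_{i+1}-\tau_i)^+\Big\},\qquad
F(\tau):=\sum_{i=1}^n\Big(\tau_i\log2+\frac{\sigma_i^2}{2\tau_i}\Big).
\label{Pn}
\end{equation}
The continuous counterpart, with the infimum over positive $C^1$ functions, is
\begin{equation}
\PP(\ell):=\inf_\tau\int_0^1\Big(\tau(t)\log2+\frac{\sigma(t)^2}{2\tau(t)}+\ell\,\tau'(t)^+\Big)\d t,\qquad \ell\ge0 .
\label{P}
\end{equation}

\begin{theorem}
\label{t:large}
Assume \eqref{hyp}.

{\rm (i)} For any algorithm and any $Q\ge1$, $L\ge0$ and $r>0$,
$$
\P\Big\{M_Q>\PP_n(L)+\frac{\sigma_+}\beta\,r\Big\}\le nQ\,\ee^{-L}+\ee^{-r}.
$$

{\rm (ii)} There is a constant $c_1=c_1(\sigma_-,\sigma_+)$ with the following property. For any sequence $L=L(n)\ge0$, the biased walk associated with a minimiser in \eqref{Pn} satisfies
$$
\lim_{n\to\infty}\P\{M_Q\ge\PP_n(L)-c_1n^{1/3}\}=1,\qquad Q:=\lceil\exp(L+c_1n^{1/3})\rceil .
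$$

{\rm (iii)} Let $\ell>0$ and $Q:=\lceil\ee^{\ell n}\rceil$. The supremum over all algorithms of $\P\{M_Q\ge\gamma n\}$ tends to $1$ if $\gamma<\PP(\ell)$, and to $0$ if $\gamma>\PP(\ell)$.
\end{theorem}

Part (iii) gives the exact trade-off between energy and exponential cost in the hard phase of \cite{ABM}. We have $\PP(0)=\gamma_*$. For $\ell\ge\log2$, all leaves can be queried, so $\PP(\ell)$ is the ground state energy. In mean-field spin glasses, the ground state and the algorithmic threshold are the infima of one functional with and without a monotonicity constraint (\cite{AMS}, \cite{HuS}). Formula \eqref{P} interpolates between the two for the CREM: a violation of monotonicity is charged at a rate equal to the exponent of the budget.

There is also a non-asymptotic comparison. For any algorithm,
\begin{equation}
\P\{M_Q\ge s\}\le\P\{B_Q\ge s\},\qquad Q\ge1,\ s\in\R .
\label{dom}
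\end{equation}
It is proved in Appendix~\ref{s:dom}, and shows that beam search attains the values in Theorem~\ref{t:large} too. Combined with \eqref{LM}, it offers another route to Theorem~\ref{t:main} when $L\gg\log n$. For polynomial budgets it is not sufficient, since it grants beam search up to $2n$ times more queries than its competitor. Our proofs of the two theorems use neither \eqref{LM} nor \eqref{dom}.

The method comes from Hu and Shi~\cite{HS}, who determine the highest potential visited by a slow biased walk. They stop a branch when the potential has fallen below its running maximum by more than a barrier, and they tune the barrier so that a crossing has the same cost at every scale. The resulting first moment bound is matched by a second moment restricted to the branches that respect the barrier. We observe that falls of the potential limit an arbitrary algorithm as well. A fall of size $L$ below a given vertex has probability at most $\ee^{-L}$, and the algorithm cannot detect it before spending a query there. The tuning is done through the temperatures in Theorem~\ref{t:large}, and through the eigenvalue $\Psi$ in Theorem~\ref{t:main}.

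Section~\ref{s:outline} reduces Theorem~\ref{t:main} to Theorem~\ref{t:large}(i) and to one estimate, stated in \eqref{key}. Section~\ref{s:prelim} collects properties of the potential. Section~\ref{s:falls} proves both theorems by means of three lemmas, of which Lemma~\ref{l:falls} is the main one. The facts about $\Psi$ are in Appendix~\ref{s:Psi}.

We write $x\le y$ if $x$ is an ancestor of $y$ or $y$ itself, and $x<y$ if moreover $x\ne y$. Also, $s^+:=\max\{s,0\}$, and $f\ll g$ means $f/g\to0$ as $n\to\infty$. The letters $\zeta,\zeta_1,\zeta_2,\dots$ denote independent standard Gaussian variables.

\section{Proof of Theorem \ref{t:main}: an outline}
\label{s:outline}

As in \cite{ABM}, we reveal more than the algorithm asks for. Let
$$
\EE_0:=\{\varnothing\},\qquad \EE_k:=\EE_{k-1}\cup\{x:\ x\le v_k\},\qquad \NN_k:=\EE_k\setminus\EE_{k-1}.
$$
We call the vertices of $\EE_Q$ {\it explored}. Let $\GG_k$ be the $\sigma$-field generated by the seed, by $v_1,\dots,v_k$, and by the labels of all the vertices of $\EE_k$. The query $v_k$ is $\GG_{k-1}$-measurable. So is $\NN_k$, which is either empty or a path of at most $n$ vertices ending at $v_k$. The next lemma is the only other property of algorithms that enters our upper bounds.

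\begin{lemma}
\label{l:fresh}
Conditionally on $\GG_{k-1}$, the labels of the vertices of $\NN_k$ and of all their descendants are independent standard Gaussian variables.
\end{lemma}

Assume that $\sigma$ is of class $C^2$, and set $\sigma_0:=\sigma_1-\sigma'(0)/n$. By \eqref{X}, uniformly in $1\le i\le n$,
\begin{equation}
\sigma_i=\sigma\Big(\frac in\Big)+O\Big(\frac1n\Big),\qquad
\sigma_i-\sigma_{i-1}=\frac1n\,\sigma'\Big(\frac in\Big)+O\Big(\frac1{n^2}\Big).
\label{sigma-exp}
\end{equation}
By passing to subsequences, it is enough to prove Theorem~\ref{t:main} in the following two cases.

\medskip
{\bf First case: $L^3/n\to\infty$.} Let $L':=L+3\log n$, so that $L'\sim L$. Choosing $\tau_i=\sigma_i/\beta$ in \eqref{Pn}, and using \eqref{sigma-exp} and \eqref{m-regimes}, we get
$$
\PP_n(L')\le\beta\sum_{i=1}^n\sigma_i+\frac{L'}\beta\sum_{i=1}^{n-1}(\sigma_{i+1}-\sigma_i)^+=m_n(L)+o(L).
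$$
Apply Theorem~\ref{t:large}(i) with $L'$ in place of $L$, $Q=2nN$ and $r=\log n$. For every algorithm, $M_{2nN}\le m_n(L)+o(L)$ with probability at least $1-3/n$, as required.

\medskip
{\bf Second case: $L^3\le An$ for a constant $A$.} Fix $\delta\in(0,\frac16)$, and let
\begin{equation}
\Lambda:=\frac L{1-3\delta}\in[L,2L].
\label{Lambda}
\end{equation}
We shall prove that, uniformly over all algorithms,
\begin{equation}
\lim_{n\to\infty}\P\Big\{M_{2nN}>m_n(\Lambda)+3\sigma_+\delta\Big(\Lambda+\frac n{\Lambda^2}\Big)\Big\}=0 .
\label{key}
\end{equation}
The function $\Psi$ is Lipschitz, and its argument in \eqref{m} stays bounded. Hence $|m_n(\Lambda)-m_n(L)|\le c\,\delta n/L^2$, with $c$ depending only on $A$ and $\sigma$. Since $\delta$ is arbitrary, \eqref{key} yields Theorem~\ref{t:main}.

\medskip
Two difficulties distinguish \eqref{key} from the first case. The cost of keeping the potential in a strip of width $L$, which is of order $n/L^2$, is no longer negligible. Moreover, when $N$ grows slowly, falls much larger than $L$ do occur among the explored vertices. We shall bound their total size instead of excluding them.

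We finish the section by proving the lemma.

\medskip
\noindent{\it Proof of Lemma \ref{l:fresh}.} Let $S\subset\T$ be deterministic. If $\EE_{k-1}=S$, a change of the labels outside $S$ affects neither the first $k-1$ queries nor what they reveal. So for $G\in\GG_{k-1}$, the event $G\cap\{\EE_{k-1}=S\}$ is determined by the seed and the labels in $S$, and is independent of the labels outside $S$. Thus, given $\GG_{k-1}$, the labels outside $\EE_{k-1}$ are independent standard Gaussian variables. Finally, $\EE_{k-1}$ contains the ancestors of its elements, so it contains no descendant of a vertex of $\NN_k$.\hfill$\Box$

\section{Preliminaries: potentials and temperatures}
\label{s:prelim}

Fix $\tau$, and let $V$ be as in \eqref{V}. For $|z|=p\le k\le n$ and any Borel function $g\ge0$, exponential tilting of the Gaussian labels gives the many-to-one formula
\begin{equation}
\E\Big[\sum_{x\ge z,\ |x|=k}\ee^{-[V(x)-V(z)]}\,g\big(\xi(x_i),\ p<i\le k\big)\Big]
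=\E\big[g(b_i+\zeta_i,\ p<i\le k)\big].
\label{m21}
\end{equation}
In particular, $\sum_{x\ge z,\,|x|=k}\ee^{-[V(x)-V(z)]}$ is a positive martingale in $k$ with mean one. By the maximal inequality,
\begin{equation}
\P\{\exists\,y\ge z:\ V(z)-V(y)>s\}\le\ee^{-s},\qquad s\ge0 .
\label{ville}
\end{equation}
The energy of a leaf $x$ is recovered from the potential by
\begin{equation}
X(x)=F(\tau)-\sum_{i=1}^n\tau_i\,[V(x_i)-V(x_{i-1})].
\label{XV}
\end{equation}

The choice $\tau_i=\sigma_i/\beta$ minimises $F$. The increments of $V$ are then $\beta^2-\beta\xi(x)$, and $V$ is a branching random walk in the boundary case, which is the setting of \cite{HS}. One step of \eqref{m21} then reads as follows: for $s\in\R$ and Borel $g\ge0$,
\begin{equation}
2\,\E\big[\ee^{-(s+\beta^2-\beta\zeta)}\,g(s+\beta^2-\beta\zeta)\big]=\ee^{-s}\,\E[g(s+\beta\zeta)].
\label{one-step}
\end{equation}

We next describe the minimisers in \eqref{Pn}. The $i$-th term of $F$ is strictly convex, with its minimum at $\sigma_i/\beta$. Projecting all the $\tau_i$ onto $[\sigma_-/\beta,\sigma_+/\beta]$ does not increase the penalty, and it decreases $F$ unless it changes nothing. So a minimiser $\tau$ exists, and it satisfies
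\begin{equation}
\frac{\sigma_-}\beta\le\tau_i\le\frac{\sigma_+}\beta,\qquad
b_-:=\frac{\beta\sigma_-}{\sigma_+}\le b_i\le\frac{\beta\sigma_+}{\sigma_-}=:b_+ .
\label{box}
\end{equation}
The function minimised in \eqref{Pn} is convex on the open set $(0,\infty)^n$, so $0$ is a subgradient at $\tau$. This means that there are numbers $h_0,\dots,h_n$ such that
\begin{equation}
h_0=h_n=0,\qquad 0\le h_i\le L,\qquad h_i-h_{i-1}=\log2-\frac{b_i^2}2,
\label{h}
\end{equation}
and such that $h_i(\tau_{i+1}-\tau_i)=L(\tau_{i+1}-\tau_i)^+$ for $1\le i<n$. Summation by parts gives
\begin{equation}
\PP_n(L)=F(\tau)-\sum_{i=1}^n\tau_i(h_i-h_{i-1})=\sum_{i=1}^n\sigma_ib_i .
\label{dual}
\end{equation}

\section{Falls of the potential and proofs of the theorems}
\label{s:falls}

We first state three lemmas. The theorems are deduced from them in Subsection~\ref{subs:thm}, and the lemmas are proved in Subsections~\ref{subs:drop}, \ref{subs:falls} and \ref{subs:leaf}, respectively.

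The first lemma says that, at any temperatures, the potential is unlikely to fall by much more than $\log(nQ)$ along an explored branch.

\begin{lemma}
\label{l:drop}
Let $\tau\in(0,\infty)^n$, $L\ge0$ and $r>0$. For any algorithm, with probability at least $1-nQ\ee^{-L}-\ee^{-r}$, every leaf $x\in\EE_Q$ satisfies
$$
V(x_j)\ge-r\quad\hbox{and}\quad V(x_i)-V(x_j)\le L,\qquad 1\le i\le j\le n .
$$
\end{lemma}

For the second lemma, we place ourselves in the second case of Section~\ref{s:outline}, with $\delta$ and $\Lambda$ as in \eqref{Lambda}. Put
$$
a:=(1-\delta)\Lambda,\qquad I:=(\delta\Lambda,\,a),\qquad
q_i:=-\frac{\Lambda^3\sigma'(i/n)}{\beta^2n\,\sigma(i/n)},\quad 0\le i\le n,
$$
and
\begin{equation}
g_i(s):=\Big(\frac{\sigma_{i-1}}{\sigma_i}-1\Big)s+\frac{\beta^2}{\Lambda^2}\big(\Psi(q_i)+\delta\big),\qquad 1\le i\le n .
\label{g}
\end{equation}
We modify the boundary case potential by adding the drift $g_i$, and by lifting it to the top of $I$ whenever it falls below $I$. Precisely, let $W(\varnothing):=2\delta\Lambda\in I$, and for $|x|=i\ge1$, let
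\begin{align}
\widetilde W(x)&:=W(\pa x)+g_i(W(\pa x))+\beta^2-\beta\,\xi(x),\label{Wtilde}\\
J(x)&:=\big(a-\widetilde W(x)\big)\,{\bf 1}_{\{\widetilde W(x)\le\delta\Lambda\}},\qquad
W(x):=\widetilde W(x)+J(x).\label{W}
\end{align}
We set $J(\varnothing):=0$. Thus $J(x)\ge0$ is the size of the fall completed at $x$, measured from the level $a$. We have $W>\delta\Lambda$ everywhere, and $W(x)=a$ if $J(x)>0$. None of these quantities depends on the algorithm.

The first term of the drift makes $W$ follow the energy. Indeed, multiplying \eqref{Wtilde} by $\sigma_i/\beta$ gives
\begin{equation}
\frac{\sigma_i}\beta\,W(x)=\frac{\sigma_{i-1}}\beta\,W(\pa x)+\mu_i-\sigma_i\,\xi(x)+\frac{\sigma_i}\beta\,J(x),
\qquad \mu_i:=\beta\sigma_i\Big(1+\frac{\Psi(q_i)+\delta}{\Lambda^2}\Big).
\label{WX}
\end{equation}
The second term is tuned so that a fall across $I$ obeys the same bound in every generation, however long it takes.

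\begin{lemma}
\label{l:falls}
There is a constant $c_2=c_2(\sigma,A,\delta)$ such that for all large $n$, all algorithms and all $Q\ge1$,
$$
\E\Big[\sum_{x\in\EE_Q}J(x)\Big]\le c_2\,\Lambda\,\big(\ee^{-\delta\Lambda}+Q\,\ee^{-(1-2\delta)\Lambda}\big).
$$
\end{lemma}

The bound involves the number $Q$ of queries, although as many as $nQ$ vertices may be explored. This is what allows us to treat polynomial budgets.

The third lemma supplies a target for the biased walk.

\begin{lemma}
\label{l:leaf}
There is a constant $c_3=c_3(\sigma_-,\sigma_+)$ with the following property. Let $L=L(n)\ge0$, and let $\tau$ be a minimiser in \eqref{Pn}. With probability tending to $1$, some leaf $x$ satisfies
$$
X(x)\ge\PP_n(L)-c_3n^{1/3},\qquad \max_{i\le n}V(x_i)\le L+c_3n^{1/3}.
$$
\end{lemma}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:large}}
\label{subs:thm}

We begin with Theorem~\ref{t:large}, since its first part is used in Section~\ref{s:outline}.

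\medskip
\noindent{\it Proof of Theorem \ref{t:large}.} Let $\tau$ be a minimiser in \eqref{Pn}.

(i) We work on the event of Lemma~\ref{l:drop}. Let $x$ be an explored leaf. For $1\le i\le n$, put
$$
\underline V_i:=\min_{i\le j\le n}V(x_j),\qquad R_i:=V(x_i)-\underline V_i .
$$
Then $\underline V_i$ is non-decreasing in $i$, $\underline V_1\ge-r$, $0\le R_i\le L$ and $R_n=0$. By \eqref{XV} and summation by parts,
\begin{align*}
X(x)&=F(\tau)+\sum_{i=1}^{n-1}(\tau_{i+1}-\tau_i)R_i-\tau_1\underline V_1-\sum_{i=2}^n\tau_i(\underline V_i-\underline V_{i-1})\\
&\le\PP_n(L)+\tau_1r .
\end{align*}
Since $\tau_1\le\sigma_+/\beta$ by \eqref{box}, this proves (i).

(ii) By \eqref{m21}, the total conductance $C:=\sum_{y\ne\varnothing}\ee^{-V(y)}$ has mean $n$. So with probability tending to $1$, we have $C\le n^2$ and there is a leaf $x$ as in Lemma~\ref{l:leaf}. Fix such labels. By the commute time identity (\cite[Chapter 2]{LP}), the mean time for the walk to go from $\varnothing$ to $x$ and back is $2C$ times the effective resistance between these vertices. It therefore equals
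$$
2C\sum_{i=1}^n\ee^{V(x_i)}\le2n^3\exp(L+c_3n^{1/3}).
$$
With conditional probability at least $1-2/n$, the walk visits $x$ within $n^4\exp(L+c_3n^{1/3})$ steps. Each step costs at most two queries, so (ii) holds with $c_1:=c_3+1$.

(iii) We first check that
\begin{equation}
\lim_{n\to\infty}\frac{\PP_n(\ell n)}n=\PP(\ell).
\label{Plimit}
\end{equation}
Given a positive $C^1$ function $\tau(\cdot)$, take $\tau_i:=\tau(i/n)$. Then $\sum_i(\tau_{i+1}-\tau_i)^+\le\int_0^1\tau'(t)^+\d t$, and $F(\tau)/n$ converges to the integral of the first two terms in \eqref{P}. So the upper limit in \eqref{Plimit} is at most $\PP(\ell)$.

Conversely, given $(\tau_i)$, consider the step function equal to $\tau_i$ on $(\frac{i-1}n,\frac in]$. By the definition of $\sigma_i$, the first two terms in \eqref{P} integrate to $F(\tau)/n$. Replace each jump by a monotone $C^1$ transition on a short interval. This changes that integral by as little as we wish, and makes $\int_0^1\tau'(t)^+\d t$ equal to $\sum_i(\tau_{i+1}-\tau_i)^+$. Hence $\PP_n(\ell n)\ge n\PP(\ell)$, and \eqref{Plimit} follows.

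The function $\PP$ is finite and concave, hence continuous on $(0,\infty)$. If $\gamma>\PP(\ell)$, apply (i) with $r=n^{1/2}$ and $L=\ell'n$, where $\ell'>\ell$ and $\PP(\ell')<\gamma$. If $\gamma<\PP(\ell)$, apply (ii) with $L=\ell'n$, where $0<\ell'<\ell$ and $\PP(\ell')>\gamma$.\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem \ref{t:main}.} By Section~\ref{s:outline}, only \eqref{key} remains. Sum \eqref{WX} along the branch of an explored leaf. Since $W>0$, we obtain
$$
M_Q\le\sum_{i=1}^n\mu_i+\frac{2\sigma_0}\beta\,\delta\Lambda+\frac{\sigma_+}\beta\sum_{x\in\EE_Q}J(x).
$$
By \eqref{sigma-exp} and the Lipschitz property of $\Psi$, the first sum is a Riemann sum:
$$
\sum_{i=1}^n\mu_i=m_n(\Lambda)+\gamma_*\,\frac{\delta n}{\Lambda^2}+O(1).
$$
Take $Q=2nN=2n\,\ee^{(1-3\delta)\Lambda}$. By Lemma~\ref{l:falls}, the sum of the $J(x)$ has mean at most $3c_2\,n\Lambda\ee^{-\delta\Lambda}$. This is $o(n/\Lambda^2)$, because $\Lambda\to\infty$. We have $\gamma_*<2\sigma_+$, and $2\sigma_0/\beta<2\sigma_+$ for large $n$. The Markov inequality now gives \eqref{key}.\hfill$\Box$

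\medskip
\noindent{\it Remark.} The assumption on the changes of monotonicity of $\sigma$ can be dropped from \eqref{LM}, so Theorem~\ref{t:main} is sharp for every $C^2$ profile. Indeed, let $n^{1/3}\ll L\ll n$. Let $\psi:[0,1]\to[0,1]$ be smooth and vanish at both ends, and put $d_i:=\psi(\frac in)-\psi(\frac{i-1}n)$. In \eqref{Pn}, use $(\tau_{i+1}-\tau_i)^+\ge\psi(\frac in)(\tau_{i+1}-\tau_i)$, sum by parts, and minimise over each $\tau_i$. For large $n$, this gives
$$
\PP_n(L)\ge\sum_{i=1}^n\sigma_i(\beta^2-2Ld_i)^{1/2}=\gamma_*n+\frac L\beta\int_0^1\sigma'(t)\psi(t)\d t+o(L).
$$
Optimising over $\psi$, we get $\PP_n(L)\ge m_n(L)-o(L)$. The lower bound in \eqref{LM} follows from \eqref{dom} and Theorem~\ref{t:large}(ii), applied with $L-2c_1n^{1/3}$ in place of $L$. The upper bound is a special case of Theorem~\ref{t:main}.

\subsection{Proof of Lemma \ref{l:drop}}
\label{subs:drop}

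By \eqref{ville} at the root, $V\ge-r$ on all of $\T$ with probability at least $1-\ee^{-r}$. Call $z$ {\it steep} if $V(z)-V(y)>L$ for some $y\ge z$. This event depends only on the labels of the strict descendants of $z$. By Lemma~\ref{l:fresh} and \eqref{ville},
$$
\P\{\NN_k\hbox{ contains a steep vertex}\mid\GG_{k-1}\}\le n\,\ee^{-L}.
$$
The sets $\NN_1,\dots,\NN_Q$ cover $\EE_Q\setminus\{\varnothing\}$. Summing over $k\le Q$ proves the lemma.\hfill$\Box$

\subsection{Proof of Lemma \ref{l:falls}}
\label{subs:falls}

In this subsection, $n$ is large, and constants may depend on $\sigma$, $A$ and $\delta$. Note that $1/n=O(\Lambda^{-3})$.

We charge each fall to the vertex from which it starts. For $z\in\T$, let
$$
\Sigma(z):=\sum_{x>z}J(x)\,{\bf 1}_{\{\widetilde W(y)\in I\ \text{for all $y$ with }z<y<x\}} .
$$
Suppose that $x\in\EE_Q$ and $J(x)>0$. Let $z$ be the last strict ancestor of $x$ with $W(z)\ge a$, or the root if there is none. Then $z\in\EE_Q$. Any $y$ with $z<y<x$ has $W(y)<a$, so $J(y)=0$ and $\widetilde W(y)=W(y)\in I$. Therefore
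\begin{equation}
\sum_{x\in\EE_Q}J(x)\le\Sigma(\varnothing)+\sum_{k=1}^Q\sum_{z\in\NN_k}\Sigma(z)\,{\bf 1}_{\{W(z)\ge a\}} .
\label{last-exit}
\end{equation}

The variable $\Sigma(z)$ is a function of $W(z)$ and of the labels of the strict descendants of $z$. Let $H_i(s)$ be its mean over these labels when $|z|=i$ and $W(z)=s$. Then $H_n=0$, and for $1\le i\le n$ and $s>\delta\Lambda$,
\begin{equation}
H_{i-1}(s)=2\,\E\big[(a-s')\,{\bf 1}_{\{s'\le\delta\Lambda\}}+H_i(s')\,{\bf 1}_{\{s'\in I\}}\big],
\qquad s':=s+g_i(s)+\beta^2-\beta\zeta .
\label{H-rec}
\end{equation}
We need two estimates.

\begin{claim}
\label{c:H}
There is a constant $c_4$ such that $H_0(2\delta\Lambda)\le c_4\Lambda\ee^{-\delta\Lambda}$, and
$$
H_i(s)\le c_4\,\Lambda\,\ee^{-(1-2\delta)\Lambda}\,\ee^{-(s-a)/2},\qquad s\ge a,\quad 0\le i\le n .
$$
\end{claim}

\begin{claim}
\label{c:path}
There is a constant $c_5$ such that for all $k\ge1$,
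$$
\E\Big[\sum_{z\in\NN_k}\ee^{-(W(z)-a)/2}\,{\bf 1}_{\{W(z)\ge a\}}\ \Big|\ \GG_{k-1}\Big]\le c_5 .
$$
\end{claim}

\noindent{\it Proof of Claim \ref{c:H}.} We compare $H_i$ with an exponential multiplied by an eigenfunction of the strip. Weights of this kind are standard for branching processes with absorption; see \cite{BBS} and \cite{Mal}.

The $q_i$ are bounded, and $|q_i-q_{i-1}|=O(1/n)$ because $\sigma$ is of class $C^2$. So Lemma~\ref{l:Psi}(ii) provides functions $f_0,\dots,f_n:\R\to[1,\infty)$, uniformly bounded together with their first three derivatives, such that
\begin{equation}
\sup_\R|f_i-f_{i-1}|=O(\Lambda^{-3}),\qquad
\tfrac12f_i''(u)=\big(q_iu+\Psi(q_i)\big)f_i(u),\quad u\in(\delta,1-\delta).
\label{fi}
\end{equation}
Define
$$
G_i(s):=\Lambda\,\ee^{\delta\Lambda-s}f_i(s/\Lambda),\qquad s\in\R .
$$
With $s'$ as in \eqref{H-rec}, the identity \eqref{one-step} gives
\begin{equation}
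2\,\E[G_i(s')]=\Lambda\,\ee^{\delta\Lambda-s-g_i(s)}\,\E\Big[f_i\Big(\frac{s+g_i(s)+\beta\zeta}\Lambda\Big)\Big].
\label{G-step}
\end{equation}

Let $s\in I$ and $u:=s/\Lambda$. By \eqref{sigma-exp}, $\sigma_{i-1}/\sigma_i-1=\beta^2q_i/\Lambda^3+O(n^{-2})$. So, uniformly in $i$ and $s$,
$$
g_i(s)=\frac{\beta^2}{\Lambda^2}\big(q_iu+\Psi(q_i)+\delta\big)+O(\Lambda^{-3}),
$$
and in particular $g_i(s)=O(\Lambda^{-2})$. By Taylor's formula and \eqref{fi},
\begin{align*}
\ee^{-g_i(s)}\,\E\Big[f_i\Big(u+\frac{g_i(s)+\beta\zeta}\Lambda\Big)\Big]
&=f_i(u)-g_i(s)f_i(u)+\frac{\beta^2}{2\Lambda^2}f_i''(u)+O(\Lambda^{-3})\\
&=f_{i-1}(u)-\frac{\beta^2\delta}{\Lambda^2}f_i(u)+O(\Lambda^{-3}).
\end{align*}
As $f_i\ge1$, this is at most $f_{i-1}(u)$ for large $n$. In view of \eqref{G-step}, we have shown that
\begin{equation}
2\,\E[G_i(s')]\le G_{i-1}(s),\qquad s\in I,\quad 1\le i\le n .
\label{super}
\end{equation}

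For $t\le\delta\Lambda$, we have $a-t\le\Lambda+(\delta\Lambda-t)\le\Lambda\ee^{\delta\Lambda-t}\le G_i(t)$. So if $H_i\le G_i$ on $I$, then \eqref{H-rec} gives
\begin{equation}
H_{i-1}(s)\le2\,\E[G_i(s')],\qquad s>\delta\Lambda .
\label{HG}
\end{equation}
By \eqref{super} and backward induction from $H_n=0$, we get $H_i\le G_i$ on $I$ for every $i$. Taking $i=0$ and $s=2\delta\Lambda$ yields the first assertion.

It also follows that \eqref{HG} holds for every $i$. For $s\ge a$, we have by \eqref{g}
$$
s+g_i(s)=\frac{\sigma_{i-1}}{\sigma_i}(s-a)+a+g_i(a)\ge\frac{s-a}2+a-1 .
$$
Insert this into \eqref{G-step}. Since the $f_i$ are uniformly bounded and $a-\delta\Lambda=(1-2\delta)\Lambda$, the second assertion follows from \eqref{HG}.\hfill$\Box$

\medskip
\noindent{\it Proof of Claim \ref{c:path}.} The point is that along a path chosen before its labels are seen, $W$ has a positive drift and soon leaves the neighbourhood of $a$. Let
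$$
D(x):=\frac{\sigma_{|x|}}\beta\,(W(x)-a).
$$
Uniformly in $i$, we have $\mu_i=\beta\sigma_i+o(1)$ and $(\sigma_i-\sigma_{i-1})a=o(1)$. Since $\beta>1$ and $J\ge0$, it follows from \eqref{WX} that for large $n$,
$$
D(x)\ge D(\pa x)+\sigma_--\sigma_{|x|}\,\xi(x),\qquad x\ne\varnothing .
$$
Let $\theta:=\sigma_-/(2\sigma_+^2)$ and $\rho:=\exp(-\theta\sigma_-+\theta^2\sigma_+^2/2)<1$. Condition on $\GG_{k-1}$, and list the vertices of $\NN_k$ as $z^1<z^2<\cdots$. By Lemma~\ref{l:fresh},
$$
\E\big[\ee^{-\theta D(z^{j+1})}\ \big|\ \GG_{k-1},\,\xi(z^1),\dots,\xi(z^j)\big]\le\rho\,\ee^{-\theta D(z^j)} .
$$
We iterate this inequality from the first $j$ with $D(z^j)\ge0$, which is a stopping time. This gives
$$
\E\Big[\sum_{z\in\NN_k}\ee^{-\theta D(z)}\,{\bf 1}_{\{D(z)\ge0\}}\ \Big|\ \GG_{k-1}\Big]\le\frac1{1-\rho}.
$$
Finally, $\theta\sigma_+/\beta\le\frac12$, so $\theta D(z)\le(W(z)-a)/2$ whenever $W(z)\ge a$. The claim follows.\hfill$\Box$

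\medskip
We return to \eqref{last-exit}. Let $z\in\NN_k$, and condition on $\GG_{k-1}$ and on the labels of the vertices $y\le z$. This determines $W(z)$. By Lemma~\ref{l:fresh}, the labels of the strict descendants of $z$ are still independent standard Gaussian variables, so the conditional mean of $\Sigma(z)$ is $H_{|z|}(W(z))$. Taking expectations in \eqref{last-exit} and applying the two claims, we obtain
$$
\E\Big[\sum_{x\in\EE_Q}J(x)\Big]\le c_4\Lambda\ee^{-\delta\Lambda}+Q\,c_4c_5\,\Lambda\,\ee^{-(1-2\delta)\Lambda}.
$$
This is Lemma~\ref{l:falls}.\hfill$\Box$

\subsection{Proof of Lemma \ref{l:leaf}}
\label{subs:leaf}

We use a second moment in a tube of width of order $n^{1/3}$, as in \cite{FZ} and \cite{FHS}, and then amplify the resulting probability with independent subtrees, as in \cite{HS}. Let $(h_i)$ be as in \eqref{h}, let $w:=n^{1/3}$, and put
$$
U(x):=V(x)-h_{|x|}=\sum_{i=1}^{|x|}b_i\,(b_i-\xi(x_i)).
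$$
Fix a generation $p<n$, to be chosen later, and a vertex $z$ with $|z|=p$. Call a leaf $x>z$ {\it good} if
$$
\max_{p\le i\le n}|U(x_i)-U(z)|\le w,\qquad \sum_{i=p+1}^n\sigma_i\,(\xi(x_i)-b_i)\ge0 .
$$
Let $Z$ be the number of good leaves below $z$. It depends only on the labels of the strict descendants of $z$. Write $V_z(y):=V(y)-V(z)$. Since $h_n=0$ and $h_i\ge0$, a good leaf $x$ satisfies
\begin{equation}
V_z(x)\le w-h_p,\qquad V_z(x_i)\ge-w-h_p,\quad p\le i\le n .
\label{good}
\end{equation}

By \eqref{good} and \eqref{m21}, we have $\E(Z)\le\ee^{w-h_p}$, and
$$
\E(Z)\ge\ee^{-w-h_p}\,\P\Big\{\max_{p<k\le n}\Big|\sum_{i=p+1}^kb_i\zeta_i\Big|\le w,\ \sum_{i=p+1}^n\sigma_i\zeta_i\ge0\Big\}.
$$
By symmetry, the second condition costs at most a factor $\frac12$. The partial sums in the first condition can be embedded in a Brownian motion run for a time at most $b_+^2n$. A standard Brownian motion stays in $[-w,w]$ up to time $t$ with probability at least $\exp(-\pi^2t/(8w^2))$. Hence
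\begin{equation}
\E(Z)\ge\frac12\exp\Big(-h_p-w-\frac{\pi^2b_+^2}8\,w\Big).
\label{EZ}
\end{equation}

For the second moment, we sort the pairs of distinct good leaves by their last common ancestor $y$. By \eqref{good}, $V_z(y)\ge-w-h_p$, and the number of good leaves $x\ge y'$, for a child $y'$ of $y$, is at most
$$
\ee^{w-h_p}\sum_{x\ge y',\ |x|=n}\ee^{-V_z(x)}.
$$
Given the labels up to generation $|y|$, these bounds for the two children are independent, each with mean $\frac12\ee^{w-h_p-V_z(y)}$. Therefore
$$
\E[Z(Z-1)]\le\ee^{2(w-h_p)}\,\E\Big[\sum_{y\ge z,\ |y|<n}\ee^{-2V_z(y)}\,{\bf 1}_{\{V_z(y)\ge-w-h_p\}}\Big]\le n\,\ee^{3w-h_p},
$$
where we used \eqref{m21} in each generation. With \eqref{EZ} and the Cauchy--Schwarz inequality, this gives
$$
\P\{Z>0\}\ge\exp(-h_p-c_6w),
$$
where $c_6$ depends only on $b_+$.

By \eqref{box} and \eqref{h}, $h_p\le p\log2-p\,b_-^2/2$. Choose $p:=\lceil2(c_6+1)w/b_-^2\rceil$, which is less than $n$ for large $n$. The $2^p$ vertices of generation $p$ have independent subtrees. So the probability that there is no good leaf at all is at most
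$$
\exp\big(-2^p\ee^{-h_p-c_6w}\big)\le\exp(-\ee^w).
$$

It remains to control the first $p$ generations. Since $\E(\ee^{|\zeta|})\le2\ee^{1/2}$,
$$
\P\Big\{\max_{|z|=p}\sum_{i=1}^p|\xi(z_i)|>2p\Big\}\le(4\ee^{-3/2})^p\longrightarrow0 .
$$
Thus, with probability tending to $1$, there is a good leaf $x$ with $\sum_{i\le p}|\xi(x_i)|\le2p$. For this leaf and all $i\le n$,
$$
V(x_i)=h_i+U(x_i)\le L+b_+(b_++2)p+w,
$$
while by \eqref{dual},
$$
X(x)-\PP_n(L)=\sum_{i=1}^n\sigma_i\,(\xi(x_i)-b_i)\ge-\sigma_+(b_++2)p .
$$
As $p=O(n^{1/3})$, Lemma~\ref{l:leaf} is proved.\hfill$\Box$

\appendix

\section{Estimates for a one-dimensional eigenvalue problem}
\label{s:Psi}

By the Rayleigh principle,
\begin{equation}
\Psi(q)=\sup\Big\{-\int_0^1\Big(\frac12\varphi'(u)^2+qu\,\varphi(u)^2\Big)\d u:\ \varphi\in H_0^1(0,1),\ \int_0^1\varphi^2=1\Big\}.
\label{Rayleigh}
\end{equation}
In \cite{LM}, $\Psi$ is defined through Airy functions. The two definitions agree. For $q>0$, the variable $(2q)^{1/3}(u+\Psi(q)/q)$ turns the eigenvalue equation into Airy's equation, and the reflection $u\mapsto1-u$ gives $\Psi(-q)=q+\Psi(q)$.

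\begin{lemma}
\label{l:Psi}
{\rm (i)} The function $\Psi$ is $1$-Lipschitz, $\Psi(0)=-\pi^2/2$, and
$$
0\le(-q)^+-\Psi(q)\le6\,(1+|q|^{2/3}),\qquad q\in\R .
$$

{\rm (ii)} Let $K>0$ and $\delta\in(0,\frac12)$. There are a constant $c_7$ and smooth functions $f^{(q)}:\R\to[1,c_7]$, for $|q|\le K$, whose first three derivatives are bounded by $c_7$, such that $\sup_\R|f^{(q)}-f^{(q')}|\le c_7|q-q'|$ and
$$
\tfrac12(f^{(q)})''(u)=\big(qu+\Psi(q)\big)f^{(q)}(u),\qquad u\in(\delta,1-\delta).
$$
\end{lemma}

\noindent{\it Proof.} (i) The Lipschitz property and the bound $\Psi(q)\le(-q)^+$ are read off from \eqref{Rayleigh}, and the value at $0$ is classical. For the remaining bound, let $h:=\min\{1,|q|^{-1/3}\}$. Use in \eqref{Rayleigh} one arch of a sine, supported on $[0,h]$ if $q\ge0$ and on $[1-h,1]$ if $q<0$. This gives $\Psi(q)\ge(-q)^+-\pi^2/(2h^2)-|q|h$.

(ii) Let $\varphi_q$ solve $\frac12\varphi''(u)=(qu+\Psi(q))\varphi(u)$ with $\varphi(0)=0$ and $\varphi'(0)=1$. It is the principal eigenfunction, so it is positive on $(0,1)$. Solutions of this linear equation depend smoothly on its two coefficients, and $\Psi$ is Lipschitz. Hence, for $|q|\le K$, the first three derivatives of $\varphi_q$ are uniformly bounded on $[0,1]$, and $q\mapsto\varphi_q$ is Lipschitz in the uniform norm. By compactness,
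$$
\kappa:=\min\{\varphi_q(u):\ |q|\le K,\ \delta/2\le u\le1-\delta/2\}>0 .
$$
Let $\chi:\R\to[\frac\delta2,1-\frac\delta2]$ be smooth, with bounded derivatives, and equal to the identity on $[\delta,1-\delta]$. The functions $f^{(q)}:=\kappa^{-1}\varphi_q\circ\chi$ have the required properties.\hfill$\Box$

\section{Proof of \eqref{dom}}
\label{s:dom}

For procedures that advance one generation at a time, comparisons of this kind follow by matching particles of equal rank, as in \cite{BG}. A general algorithm may use a vertex before its final rank is known, so the matching has to be built on line.

We first construct the beam. Let $N_i:=\min\{2^i,Q\}$. Take independent standard Gaussian variables $\zeta^0(i,j)$ and $\zeta^1(i,j)$, for $0\le i<n$ and $1\le j\le N_i$, and write $\zeta(i,j)$ for the pair. Set $Y_0(1):=0$. Given $Y_i(1)\ge\cdots\ge Y_i(N_i)$, call the $2N_i$ numbers
$$
Y_i(j)+\sigma_{i+1}\zeta^0(i,j),\qquad Y_i(j)+\sigma_{i+1}\zeta^1(i,j),\qquad 1\le j\le N_i,
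$$
the {\it candidates} of generation $i+1$. Let $Y_{i+1}(1)\ge\cdots\ge Y_{i+1}(N_{i+1})$ be the largest $N_{i+1}$ of them. Then $Y_n(1)$ is distributed as $B_Q$.

We now run the first $Q$ queries of the algorithm, and produce the labels on demand. To {\it open} a vertex is to give labels to its two children. A query $v$ is answered by opening, from the root down, those strict ancestors of $v$ that are not yet open. At most $N_i$ vertices of generation $i$ ever have to be opened. The rule for opening a vertex $x$ with $|x|=i$ is the following. Among the indices $j\le N_i$ that are still unused in generation $i$ and satisfy $Y_i(j)\ge X(x)$, take the largest, and give the pair $\zeta(i,j)$ to the children of $x$.

As long as the rule can be applied, the labelled vertices of each generation correspond to distinct candidates, and the energy of each is at most its candidate.

\begin{claim}
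An admissible index always exists.
\end{claim}

\noindent{\it Proof.} This is clear for the root. Suppose that the rule first fails at $x$, with $|x|=i\ge1$. Let $k\ge0$ be maximal such that the indices $1,\dots,k$ of generation $i$ are all used. Fewer than $N_i$ vertices of this generation were opened before $x$, so $k<N_i$. The index $k+1$ is unused, so the failure implies $X(x)>Y_i(k+1)$. Each of the $k$ vertices that received the indices $1,\dots,k$ also has energy greater than $Y_i(k+1)$, since otherwise it would have received an index at least $k+1$. Thus $k+1$ candidates are strictly greater than $Y_i(k+1)$, which contradicts the definition of $Y_i(k+1)$.\hfill$\Box$

\begin{claim}
The sequence of queries and answers has the same law as in the CREM.
\end{claim}

\noindent{\it Proof.} For $0\le p\le n$, let $\Pi_p$ be the following procedure. It opens the vertices of generations less than $p$ by the above rule. In each later generation, it takes successive pairs from an independent auxiliary list of standard Gaussian pairs. The proof of the previous claim shows that $\Pi_p$ is well defined. Our construction is $\Pi_n$, while $\Pi_0$ gives an independent pair at each opening and so reproduces the CREM.

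We compare $\Pi_p$ with $\Pi_{p+1}$. Condition on the seed, on the pairs $\zeta(i,\cdot)$ with $i<p$, and on the auxiliary lists of the generations greater than $p$. This fixes $Y_0,\dots,Y_p$. In $\Pi_{p+1}$, each index chosen in generation $p$ is then unused, and is a function of the pairs previously given out in generation $p$. So the pairs given out in that generation are successive independent standard Gaussian pairs, as they are in $\Pi_p$. In both procedures, the queries and answers are the same function of these pairs. They therefore have the same law, and the claim follows by induction on $p$.\hfill$\Box$

\medskip
In our construction, every queried leaf has energy at most its candidate, hence at most $Y_n(1)$. This proves \eqref{dom}.\hfill$\Box$

\end{document}
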